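\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Exact degrees for lattice equations on arbitrary stencils]{Exact degrees for lattice equations on arbitrary stencils: a singularity approach without side conditions}
\author{Claude}
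\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic entropy test for a lattice equation requires the degrees of all its iterates.
Mase showed how to obtain them exactly from singularity patterns, for quad equations that satisfy two factorization conditions and possess a value at which no movable pattern starts.
We remove these restrictions.
For every explicit autonomous scalar rational lattice equation, on any stencil and in any dimension, we prove that all cancellations come from translates of finitely many patterns, and that the exact degrees are the unique solution of a triangular linear system read off from these patterns.
If the patterns are confined, the generating function of the degrees is rational and is obtained by a finite calculation.
In that case the entropy is the logarithm of an algebraic integer, and the lattice degrees give the exact degrees of all periodic reductions with sufficiently long spacelike periods.
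We also prove Mase's conjecture on the basic pattern condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two tests have shaped the study of discrete integrability.
Singularity confinement \cite{GRP} asks whether a degree of freedom lost by an equation is recovered later.
Algebraic entropy \cite{BV} measures the exponential growth rate of the degrees of the iterates.
The second test is more reliable, but the first is a short local calculation.
It is therefore natural to try to obtain degrees from singularities.

For mappings, much is known.
One can resolve the singularities and compute the action on a Picard group \cite{DF,BK}, or follow the factors that appear under iteration \cite{Viallet15,ASW}.
Halburd \cite{Halburd} obtained exact degrees by counting the preimages of the values in a singularity pattern, and the express method \cite{express} is a shortened form of his count.
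Recently, Takenawa \cite{Takenawa} formulated this count with divisorial valuations for birational maps in any finite dimension.
He combined it with a count of cancelled factors, and obtained closed linear systems under finite-type assumptions.

Less is known for lattice equations.
Their degree growth was introduced as a test in \cite{TGR,Viallet06}, and its dependence on the initial value problem was examined in \cite{HMW}.
Roberts and Tran \cite{RT} derived linear recurrences for the degrees of many quad equations and of their reductions, subject to a conjecture on common factors.
Some special equations can be treated by coprimeness \cite{KMT,KKMT}.

To our knowledge, the only general rigorous method is that of Mase \cite{Mase}.
It concerns quad equations
\begin{equation}\label{eq:quad}
x_{t,n}=\Phi(B,C,D),\qquad (B,C,D)=(x_{t-1,n},x_{t,n-1},x_{t-1,n-1}),
\end{equation}
and constant singularities, at which an iterate takes a value in $\PP^1(\C)$.
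It gives the exact degree of each iterate in each initial variable under the following hypotheses.
\begin{itemize}
\item[(i)] The $\partial$-factor condition, which restricts the factors of $\partial_B\Phi^{\pm1}$ and $\partial_C\Phi^{\pm1}$.
\item[(ii)] The basic pattern condition for each relevant starting value $\alpha$: no irreducible factor of the relation $\Phi=\alpha$ involves both $B$ and $C$ without involving $D$.
\item[(iii)] There are finitely many relevant starting values, and one of the counted values never starts a movable pattern.
\end{itemize}
Mase gives examples where his arguments break down without (i) or (ii), and shows that his relations are underdetermined if every counted value starts a movable pattern.
He leaves other stencils and higher-dimensional lattices open.

In this paper we treat all stencils in all dimensions, with none of (i)--(iii) and without assuming reversibility.
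We prove that a hypersurface of initial data that becomes singular has a unique first singularity, after which it follows one of finitely many patterns (Theorems~\ref{thm:first} and \ref{thm:pattern}).
These patterns give exact degree relations, and the relations always determine the degrees (Theorems~\ref{thm:degree} and \ref{thm:solvable}).
A confined pattern needs to be calculated only until it is confined.

Two consequences have no counterpart in \cite{Mase}.
First, confinement makes the multivariate generating function of the degrees rational (Theorem~\ref{thm:rational}).
Hence the entropy is the logarithm of an algebraic integer, which is the property that Bellon and Viallet \cite{BV} conjectured for mappings.
Second, for confining equations, sufficiently long periodic reductions have no additional cancellations (Theorem~\ref{thm:reduction}).
This gives exact degrees for mappings of arbitrarily high order.
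For comparison, an inequality between the dynamical degrees of a lattice map and its reductions appears in \cite{Weinreich}, and reductions of the discrete KdV equation are studied geometrically in \cite{staircase}.

Several ingredients are borrowed.
For mappings, the use of valuations and the pairing of a Halburd-type count with a count of cancellations are found in \cite{Takenawa}.
The suggestion to regard an algebraic relation between neighbouring iterates as a singularity, and the corresponding ``semi-basic'' patterns, come from the last section of \cite{Mase}; see also \cite{RGS}.
Our contribution is the proof that, on a lattice, finitely many local patterns control all of the infinitely many initial variables, together with the consequences above.

In \S\ref{sec:example} we illustrate the count and list what must be proved.
The theorems are stated in \S\ref{sec:main} and proved in \S\ref{sec:proofs}.
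Examples follow in \S\ref{sec:examples}, and \S\ref{sec:conclusion} discusses the limits of the method.

\section{Counting beyond constant singularities}\label{sec:example}

The count in the following example is provisional.
It will be justified in Example~\ref{ex:quad}.

\begin{example}\label{ex:first}
Let $k\ge2$ be even and consider
\begin{equation}\label{eq:potential}
x_{t,n}=-x_{t-1,n-1}+\frac{1}{(x_{t-1,n}-x_{t,n-1})^k},
\end{equation}
a potential form of an equation from \cite{KMT}.
The relation $\Phi=\infty$ has the factor $B-C$, so (ii) fails at $\infty$.
Every relation $\Phi=\alpha$ has a factor in more than one variable, so every value starts a movable pattern \cite[\S3]{Mase} and (iii) fails too.

The equation forgets $D$ when $B=C$.
Take initial variables on the half-lines $t=-1$ and $n=-1$ issuing from $(-1,-1)$, and put $x_{-1,0}=x_{0,-1}+\eps$.
Then
\begin{equation}\label{eq:expansion}
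\begin{aligned}
x_{0,1}&=-x_{-1,0}+O(\eps^{k^2}), &\qquad x_{1,1}&=x_{-1,-1}+O(\eps^{k^2-k-1}),\\
x_{0,0}&=\eps^{-k}-x_{-1,-1}, & x_{1,0}&=-x_{0,-1}+O(\eps^{k^2}).
\end{aligned}
\end{equation}
The coincidence $B=C$ occurs to first order at $(0,0)$ and again at $(1,1)$.
At $(1,1)$ the lost variable returns, and in homogeneous coordinates a factor $\eps^{2k}$ cancels.

Let $d_{t,n}$ be the degree of $x_{t,n}$ in one initial variable $z$.
Let $Z_{t,n}$ count the values of $z$ for which this pattern starts at $(t,n)$.
Counting coincidences and cancellations suggests
\begin{equation}\label{eq:provisional}
\begin{aligned}
d_{t-1,n}+d_{t,n-1}&=Z_{t,n}+Z_{t-1,n-1},\\
d_{t,n}&=kd_{t-1,n}+kd_{t,n-1}+d_{t-1,n-1}-2kZ_{t-1,n-1}.
\end{aligned}
\end{equation}
These two relations determine $Z$ and $d$.
\end{example}

Four problems stand between such a count and a general theorem.
First, one value of $z$ might start different patterns at incomparable sites.
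Second, the iterates around a singularity are not free variables, and the outcome might depend on them, or on the shape of the boundary, in infinitely many ways.
Third, cancellations might occur elsewhere, even long after confinement.
Fourth, for other equations the relations might be too few.
The first four theorems of the next section settle these problems in turn.

\section{How to calculate degrees for an arbitrary lattice equation}\label{sec:main}

Let $L$ be a finitely generated abelian group, whose elements we call sites.
The main case is $L=\Z^\ell$; quotients are needed for reductions.
We consider
\begin{equation}\label{eq:main}
x_h=\Phi(x_{h-v_1},\dots,x_{h-v_N}),\qquad \Phi\in\C(X_1,\dots,X_N),
\end{equation}
where the shifts $v_i\in L$ are distinct and $\Phi$ depends on all its arguments.
Put $w=v_N$.
We assume that there is a \emph{time function}, that is, a homomorphism $\lambda\colon L\to\Z$ with $\lambda(v_i)>0$ for all $i$ and $\lambda(v_i)<\lambda(w)$ for $i<N$.
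On $\Z^\ell$ this only requires the shifts to lie in an open half-space, so that \eqref{eq:main} defines an evolution.
Indeed, one then takes a generic $\lambda$ and renumbers the shifts.

\begin{definition}[Domain]
Let $M$ be the monoid generated by all $v_i$ and $w-v_i$, and write $g\le h$ if $h-g\in M$.
This is a partial order, and $h-w<h-v_i<h$ for $i<N$.
A \emph{domain} is a nonempty set $H\subset L$ such that $H+M\subset H$ and $\{g\in H\mid g\le h\}$ is finite for all $h\in H$.
We put
\[
H_+=H+w,\qquad H_0=H\setminus H_+.
\]
The $x_h$ with $h\in H_0$ are independent variables.
They generate a field $K_H$, and \eqref{eq:main} defines $x_h\in K_H$ for $h\in H_+$.
\end{definition}

For quad equations these are exactly the domains of \cite{Mase}; compare \cite{MaseDomain} for general lattices.
Half-spaces $\{\lambda\ge0\}$ and sets $A+M$ with $A$ finite and nonempty are domains.
If $H'\subset H$ are domains, then $K_{H'}$ is naturally a subfield of $K_H$ (Lemma~\ref{lem:steps}).

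\begin{definition}[Forms and Valuations]
A \emph{form} on a set of sites is a nonzero polynomial in finitely many pairs $(x_a^0,x_a^1)$, homogeneous in each pair.
Its support $\supp G$ is the set of sites that occur in it.
A \emph{prime form} is an irreducible form, taken up to a constant factor.
With $x_a=x_a^1/x_a^0$, it is an irreducible polynomial relation or a condition $x_a=\infty$.

Let $\nu$ be a discrete valuation of $K_H$, trivial on $\C$.
Write each iterate as $x_a=x_a^1/x_a^0$ with $\min(\nu(x_a^0),\nu(x_a^1))=0$.
Substituting these pairs into a form $G$ on $H$ defines $\nu(G)\ge0$.

For a prime form $E$ on $H_0$, let $\nu_E$ be the order of vanishing along $E=0$.
If $H'\subset H$ is a domain, $E'$ is a prime form on $H'_0$ and $r\ge1$, we say that \emph{$\nu$ is $rE'$ on $H'$} if $\nu$ restricts to $r\nu_{E'}$ on $K_{H'}$.
\end{definition}

In practice, $\nu_E$ is the order in $\eps$ when $E=\eps$ and the initial data are otherwise generic.

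Write $\Phi=P/Q$ with coprime forms $P,Q$ of multidegree $(a_1,\dots,a_N)$.
Let $P^{(j)},Q^{(j)}$ be their coefficients with respect to the last pair of variables.
Since $\Phi$ depends on $X_N$, the minors
\begin{equation}\label{eq:minors}
P^{(i)}Q^{(j)}-P^{(j)}Q^{(i)}
\end{equation}
are not all zero.
For a form $F$ in $X_1,\dots,X_N$, let $F_h$ be the form obtained by replacing $X_i$ with $x_{h-v_i}$.

\begin{definition}[Singular Form, Singular Site]
Let $\cF$ be the finite set of common prime factors of the minors \eqref{eq:minors}.
These are the relations among $X_1,\dots,X_{N-1}$ under which $\Phi$ forgets $X_N$.
A \emph{singular form} is a form $G=F_h$ with $F\in\cF$ and $h\in L$.
We put
\[
\Exc(G)=\{h\in L\mid G=F_h\text{ for some }F\in\cF\},\qquad T_H(G)=\Exc(G)\cap H_+.
\]
A site $h\in H_+$ is \emph{singular} for $\nu$ if $\nu(F_h)>0$ for some $F\in\cF$.
The \emph{cancellation} at $h$ is $c_h(\nu)=\min(\nu(P_h),\nu(Q_h))$.
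\end{definition}

If $p\in\supp G$ and $h\in\Exc(G)$, then $h=p+v_i$ for some $i<N$.
Hence $\Exc(G)$ is finite, and
\begin{equation}\label{eq:between}
h-w<p<h.
\end{equation}

\begin{definition}[Seed, Pattern]
A \emph{seed} is a pair $\theta=(G,T)$, where $G$ is a singular form and $T$ is a nonempty subset of $\Exc(G)$ that is upward closed in $\Exc(G)$.
It is \emph{basic} if $T=\Exc(G)$, and a \emph{boundary seed} otherwise.
Put
\[
H^\theta=T-w+M,\qquad\text{so that}\qquad H^\theta_+=T+M.
\]
By \eqref{eq:between}, $G$ is a form on $H^\theta_0$.
The \emph{pattern} of $\theta$ is the valuation $\nu_\theta=\nu_G$ of $K_{H^\theta}$.
The \emph{seeds of a domain $H$} are the pairs $(G,T_H(G))$ with $T_H(G)\ne\emptyset$.
\end{definition}

Up to translation there are finitely many seeds.
For a quad equation, a seed with $G=x_{0,0}-\alpha$ and $T=\{(1,0),(0,1)\}$ gives a basic pattern of \cite{Mase}.
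A form in both $x_{-1,0}$ and $x_{0,-1}$ gives a semi-basic pattern.

Our first two theorems show that no other patterns occur.

\begin{theorem}\label{thm:first}
Let $H$ be a domain, let $E$ be a prime form on $H_0$, and let $\nu=\nu_E$.
\begin{enumerate}
\item If no site is singular, then $c_h(\nu)=0$ for all $h\in H_+$.
\item Otherwise, choose a minimal singular site $h$ and $F\in\cF$ with $\nu(F_h)>0$.
The form $F_h$ does not depend on these choices.
We call it the \emph{first singularity} of $E$.
\item If $E$ is a singular form and $T_H(E)\ne\emptyset$, then its first singularity is $E$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pattern}
In the same setting, suppose that $E$ has the first singularity $G$.
Put $\theta=(G,T_H(G))$ and $r=\nu(G)$.
Then $\nu$ restricts to $r\nu_\theta$ on $K_{H^\theta}$.
Every site $h\in H_+\setminus H^\theta_+$ is nonsingular and has $c_h(\nu)=0$.
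\end{theorem}

Next we specify the data to be read off from a pattern.
A subset $R$ of a domain is a \emph{lower set} if it contains every site of the domain that lies below one of its elements.

\begin{definition}[Confinement, Cut, Successor]\label{def:cut}
A seed $\theta=(G,T)$ is \emph{confined} if there is a finite lower set $R_\theta\subset H^\theta$ containing $T-w$ such that $\nu_\theta$ is $\rho_\theta E_\theta$ on $H^\theta\setminus R_\theta$, for some prime form $E_\theta$ and some $\rho_\theta\ge1$.
This says that all lost degrees of freedom are recovered.

We may \emph{cut} any confined seed by fixing such an $R_\theta$.
The region of $\theta$ is $S_\theta=R_\theta+w$ if $\theta$ is cut, and $S_\theta=H^\theta_+$ otherwise.
The \emph{multiplicities} of $\theta$ are
\[
c_h(\theta)=c_h(\nu_\theta),\qquad m_{F,h}(\theta)=\nu_\theta(F_h)\qquad(h\in S_\theta,\ F\in\cF),
\]
and they are $0$ for $h\notin S_\theta$.

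Suppose that $\theta$ is cut, $E_\theta$ is a singular form, and $T'=T_{H^\theta\setminus R_\theta}(E_\theta)$ is nonempty.
Then $\theta'=(E_\theta,T')$ is the \emph{successor} of $\theta$, and we write $\theta\to\theta'$.
In all other cases $\theta$ has no successor.
\end{definition}

Cutting is optional.
Fix a choice of cuts and a set $\Theta$ of seeds that is closed under successors, for instance the set of all seeds.
We call $H$ a \emph{$\Theta$-domain} if all its seeds lie in $\Theta$, and we put $\Theta(H)=\{(G,T)\in\Theta\mid T\subset H_+\}$.

\begin{theorem}\label{thm:degree}
Let $H$ be a $\Theta$-domain, let $z$ be an initial variable, and put $d_h=\deg_zx_h$.
There are integers $Z(\theta)\ge0$, $\theta\in\Theta(H)$, such that for all $h\in H_+$ and $F\in\cF$,
\begin{align}
d_h&=\sum_{i=1}^Na_id_{h-v_i}-\sum_\theta c_h(\theta)Z(\theta),\label{eq:R1}\\
\sum_{i=1}^{N-1}(\deg_{X_i}F)\,d_{h-v_i}&=\sum_\theta m_{F,h}(\theta)Z(\theta),\label{eq:R2}
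\end{align}
and, for every $\theta'\in\Theta(H)$ that is not a seed of $H$,
\begin{equation}\label{eq:R3}
Z(\theta')=\sum_{\theta\to\theta'}\rho_\theta Z(\theta).
\end{equation}
The sums over $\theta$ run through $\Theta(H)$ and have finitely many nonzero coefficients.
\end{theorem}

\begin{theorem}\label{thm:solvable}
Given $d_h$ for $h\in H_0$, the system \eqref{eq:R1}--\eqref{eq:R3} has exactly one solution, and it is obtained by forward substitution.
\end{theorem}

With all seeds and no cuts, these theorems apply to every equation \eqref{eq:main} on every domain.
Then \eqref{eq:R3} merely says that only the seeds of $H$ contribute.

\begin{remark}
The proofs use only that $\cF$ is a finite set of prime forms in $X_1,\dots,X_{N-1}$ containing the common factors of \eqref{eq:minors}.
If we add $X_1-\alpha$ to $\cF$, then \eqref{eq:R2} becomes Halburd's count of the preimages of $\alpha$.
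Relation \eqref{eq:R1} takes over the role of hypothesis (iii).
\end{remark}

For the rest of this section, $L=\Z^\ell$, and both $\Theta$ and the cuts are translation invariant.
A seed is \emph{finite} if only finitely many of its multiplicities are nonzero.
Every cut seed is finite.

\begin{theorem}\label{thm:rational}
Suppose that every seed in $\Theta$ is finite, and let $\lambda$ be a time function.
Then there is a Laurent polynomial with integer coefficients
\[
\Delta(s)=1+\sum_{\lambda(h)>0}\Delta_hs^h
\]
such that, for every $\Theta$-domain $H$ and every initial variable $z$,
\[
\Delta(s)\sum_{h\in H}(\deg_zx_h)\,s^h
\]
is a Laurent polynomial.
One can take for $\Delta$ the determinant of a finite matrix formed from \eqref{eq:R1}--\eqref{eq:R3}.
\end{theorem}

Thus, if all seeds are confined, one linear partial difference equation with constant coefficients governs the degrees on all domains, apart from finitely many sites.

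\begin{corollary}\label{cor:entropy}
In Theorem~\ref{thm:rational}, let $\lambda$ be surjective and suppose that $H=\{\lambda\ge0\}$ is a $\Theta$-domain.
For $\lambda(h)=n$, put $\delta_n=\sum_z\deg_zx_h$, summed over all initial variables.
Then $\sum_n\delta_ny^n$ is rational, and the entropy $\limsup_n\frac1n\log\delta_n$ is the logarithm of an algebraic integer.
If the entropy is $0$, then $\delta_n$ is eventually a quasi-polynomial.
\end{corollary}

The total degree of $x_h$ differs from $\delta_n$ by at most a polynomial factor, so it defines the same entropy.
The next theorem concerns the reduction $x_{h+\gamma}=x_h$ by a subgroup $\Gamma$.
A bar denotes the image in $\Z^\ell/\Gamma$.

\begin{theorem}\label{thm:reduction}
Suppose that every seed in $\Theta$ is cut.
There is a finite set $\Omega\subset\Z^\ell$, containing $0$, with the following property.
Let $\Gamma$ be a subgroup with $\Gamma\cap(\Omega+M)=\{0\}$, let $H$ be a $\Gamma$-invariant $\Theta$-domain, and let $h_0\in H_0$.
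Then the iterates of the reduced equation on $\bar H$ satisfy
\[
\deg_{x_{\bar h_0}}x_{\bar h}=\sum_{\gamma\in\Gamma}\deg_{x_{h_0}}x_{h+\gamma}\qquad(h\in H).
\]
In particular, on a half-space the reduction has the same sequence $\delta_n$, and the same entropy, as the lattice equation.
\end{theorem}

For a quad equation and $\Gamma=\Z(p,-q)$, the condition on $\Gamma$ holds as soon as $p$ and $q$ are both large.

Finally, the set $\cF$ settles the conjecture in \cite[\S3]{Mase}, according to which the basic pattern condition can fail for only finitely many values.

\begin{proposition}\label{prop:conjecture}
For a quad equation \eqref{eq:quad}, the basic pattern condition fails for at most $2\min(\deg_B\Phi,\deg_C\Phi)$ values in $\PP^1(\C)$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We move the initial boundary one site at a time.
Let $g$ be a minimal element of a domain $H$, and put $h=g+w$.
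Passing from $H$ to $H\setminus\{g\}$ is the \emph{step at $h$}.
All the sites $h-v_i$ lie in $H_0$, because $h-v_i\ge g$ and $h-v_i-w<g$.
The step replaces $g$ by $h$ in $H_0$ and changes nothing else in $H_0$.
If $R$ is a finite lower set, then $H\setminus R$ is reached by steps at the sites of $R+w$.

\begin{lemma}\label{lem:steps}
Let $H'\subset H$ be domains.
Every finite $A\subset H'_0$ lies in $(H\setminus R)_0$ for all sufficiently large finite lower sets $R\subset H$ disjoint from $H'$.
The iterates $x_a\in K_H$, $a\in H'_0$, are algebraically independent.
\end{lemma}

\begin{proof}
The set $H\cap(A-w-M)$ is a finite lower set.
It misses $H'$, since $A-w$ does.
Any $R$ containing it has the required property.
A step preserves algebraic independence, because $\Phi$ depends on $X_N$.
\end{proof}

For a valuation $\nu$, let $x_a^*$ be the residue of $x_a$, a point of the projective line over the residue field.
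In transcendence degrees, $\infty$ counts as a constant.

\begin{lemma}\label{lem:center}
Let $\nu$ be a discrete valuation of $K_H$, trivial on $\C$.
\begin{enumerate}
\item If $\nu$ is $rE$ on $H$, and $G$ is a prime form on $H_0$ with $\nu(G)>0$, then $G=E$ and $\nu(G)=r$.
\item The valuation $\nu$ is $rE$ on $H$ for some $r$ and $E$ if and only if, for all sufficiently large finite $A\subset H_0$, the residues on $A$ have transcendence degree $|A|-1$ over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the necessity in (2) follow from the definition of $\nu_E$.
Conversely, the residues on $A$ form the generic point of an irreducible hypersurface $E=0$ in $(\PP^1)^A$, and $E$ is unchanged when $A$ grows.
The valuation ring of $\nu$ in $\C(x_a\mid a\in A)$ dominates the local ring of this hypersurface.
The latter is a discrete valuation ring of the same field, so the two rings coincide.
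\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $\nu$ is $rE$ on $H$, and consider the step at $h=g+w$.
Then $c_h(\nu)=0$.
If $h$ is nonsingular, then $\nu$ is $r'E'$ on $H\setminus\{g\}$ for some $r'$ and $E'$.
If moreover $g\notin\supp E$, then $E'=E$ and $r'=r$.
\end{lemma}

\begin{proof}
The forms $P_h$ and $Q_h$ are coprime forms on $H_0$, so $E$ does not divide both.
Thus $c_h(\nu)=0$, and $x_h^*$ is obtained by substituting residues into $P/Q$.

Let $h$ be nonsingular.
Take a finite $A\subset H_0$ containing $\supp E$ and all $h-v_i$, and put $A'=(A\setminus\{g\})\cup\{h\}$.
The residues on $A'$ have transcendence degree at most $|A|-1$.
By Lemma~\ref{lem:center}, it suffices to prove equality.

If $g\in\supp E$, the residues on $A\setminus\{g\}$ are already independent.
Otherwise they generate a field $\kappa$ of transcendence degree $|A|-2$, and $x_g^*$ is transcendental over $\kappa$.
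Since $h$ is nonsingular, $E$ does not divide all the minors \eqref{eq:minors} placed at $h$.
Hence $x_h^*$ is a nonconstant rational function of $x_g^*$ over $\kappa$, and equality follows.
In this case $E$ is still a form on the new initial boundary, so $E'=E$ and $r'=r$ by Lemma~\ref{lem:center}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $R$ be a finite lower set such that $R+w$ contains no singular site.
By Lemma~\ref{lem:key}, $c_h(\nu)=0$ on $R+w$, and $\nu$ is a multiple of a prime form $E_R$ on $H\setminus R$.
This proves (1).

For (2), let $h,h'$ be minimal singular sites with $\nu(F_h)>0$ and $\nu(F'_{h'})>0$.
Take
\[
R=\{g\in H\mid g<h-w\ \text{ or }\ g<h'-w\}.
\]
By minimality, $R+w$ contains no singular site.
Therefore $h-w$ and $h'-w$ are minimal elements of $H\setminus R$, and $F_h,F'_{h'}$ are forms on $(H\setminus R)_0$.
Lemma~\ref{lem:center}(1) gives $F_h=E_R=F'_{h'}$.

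For (3), every $h'\in T_H(E)$ is singular.
Choose a minimal singular site $h\le h'$ and let $R=\{g\in H\mid g<h-w\}$.
By \eqref{eq:between}, $R$ misses $\supp E$.
Hence $E_R=E$ by Lemma~\ref{lem:key}, and $E_R$ is the first singularity by the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $h_1$ be a minimal singular site and $R_1=\{g\in H\mid g<h_1-w\}$.
We have just seen that $\nu$ is $rG$ on $H\setminus R_1$.
All sites of $T_H(G)$ are singular, so the lower set $R_1$ misses $T_H(G)-w$.
It therefore misses $H^\theta$.

Let $R\supset R_1$ be any finite lower set of $H$ disjoint from $H^\theta$, and pass from $H\setminus R_1$ to $H\setminus R$ by steps.
Suppose that $\nu$ is $rG$ before the step at $h$.
Since $h\in H_+\setminus H^\theta_+$, we have $h\notin\Exc(G)$.
By Lemma~\ref{lem:center}(1), $h$ is nonsingular.
Also $h-w\notin\supp G$, because $\supp G\subset H^\theta$.
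By Lemma~\ref{lem:key}, $c_h(\nu)=0$ and $\nu$ is still $rG$ after the step.

Every site of $H_+\setminus H^\theta_+$ lies in $R+w$ for some such $R$, which proves the last assertion.
By Lemma~\ref{lem:steps}, every finite subset of $H^\theta_0$ lies in $(H\setminus R)_0$ for some such $R$.
Hence $\nu$ is $rG$ on $H^\theta$.
\end{proof}

We now follow a prime form $E$ on $H_0$ through its successive singularities.
Put $H^{(0)}=H$.
Suppose that $\nu_E$ is a multiple of a prime form on $H^{(j-1)}$.
If $H^{(j-1)}_+$ has no singular site, stop.
Otherwise, Theorem~\ref{thm:pattern} gives a seed $\theta_j=(G_j,T_j)$ of $H^{(j-1)}$ such that $\nu_E$ restricts to $r_j\nu_{\theta_j}$, where $r_j=\nu_E(G_j)$.
If $\theta_j$ is not cut, stop.
Otherwise, continue with $H^{(j)}=H^{\theta_j}\setminus R_{\theta_j}$, on which $\nu_E$ is $r_j\rho_{\theta_j}E_{\theta_j}$.

Since $T_{j+1}\subset(T_j+M)\setminus T_j$, the integers $\min\lambda(T_j)$ strictly increase.
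In particular, the $\theta_j$ are distinct.
Define $r_E(\theta_j)=r_j$, and $r_E(\theta)=0$ for all other seeds.

\begin{lemma}\label{lem:itinerary}
Let $H$ be a $\Theta$-domain.
\begin{enumerate}
\item If $\theta_j\to\theta'$, then $\theta_{j+1}=\theta'$ and $r_{j+1}=\rho_{\theta_j}r_j$.
\item If $\theta_{j+1}$ is not a seed of $H$, then $\theta_j\to\theta_{j+1}$.
Consequently all $\theta_j$ lie in $\Theta(H)$.
\item For $h\in H_+$ and $F\in\cF$,
\[
c_h(\nu_E)=\sum_\theta c_h(\theta)r_E(\theta),\qquad
\nu_E(F_h)=\sum_\theta m_{F,h}(\theta)r_E(\theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{thm:first}(3) on $H^{(j)}$.

In (2), there is a site $h\in T_H(G_{j+1})\setminus H^{(j)}_+$.
The support of $G_{j+1}$ lies below $h$, so it misses $H^{(j)}_+$.
It is contained in $H^{\theta_{j+1}}\subset H^{(j)}$, hence in $H^{(j)}_0$.
Lemma~\ref{lem:center}(1) now gives $G_{j+1}=E_{\theta_j}$.

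For (3), the regions $S_{\theta_j}$ are disjoint.
On $S_{\theta_j}$ the formulas hold because $\nu_E$ restricts to $r_j\nu_{\theta_j}$.
Let $h$ lie in none of these regions.
Since $\min\lambda(T_j)$ increases, there is a last $j$ with $h\in H^{(j)}_+$.
Either $H^{(j)}_+$ has no singular site, or $h\notin H^{\theta_{j+1}}_+$.
By Theorems~\ref{thm:first}(1) and \ref{thm:pattern}, both sides of both formulas vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Write each iterate $x_a$ as a quotient of coprime forms on $H_0$.
Both have degree $d_a$ in $z$.
Substitute these pairs into $P_h$, $Q_h$ and $F_h$.
The results are nonzero, since the $x_{h-v_i}$ are algebraically independent by Lemma~\ref{lem:steps}.

A prime form $E$ divides the greatest common divisor of the first two results exactly $c_h(\nu_E)$ times.
It divides the third exactly $\nu_E(F_h)$ times.
Taking degrees in $z$ gives the finite sums
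\begin{equation}\label{eq:count}
\begin{aligned}
\sum_ia_id_{h-v_i}-d_h&=\sum_Ec_h(\nu_E)\deg_zE,\\
\sum_i(\deg_{X_i}F)\,d_{h-v_i}&=\sum_E\nu_E(F_h)\deg_zE.
\end{aligned}
\end{equation}
For $\theta=(G,T)\in\Theta(H)$, define $Z(\theta)=\sum_Er_E(\theta)\deg_zE$.
As $r_E(\theta)\le\nu_E(G)$, this sum is finite, and
\begin{equation}\label{eq:bound}
0\le Z(\theta)\le\sum_{p\in\supp G}(\deg_{x_p}G)\,d_p.
\end{equation}
Inserting Lemma~\ref{lem:itinerary}(3) into \eqref{eq:count} gives \eqref{eq:R1} and \eqref{eq:R2}.
Parts (1) and (2) of that lemma give \eqref{eq:R3}.

In each relation, a seed with a nonzero coefficient has an element of $T$ in $H_+\cap(h-M)$ for one fixed $h$.
There are finitely many such seeds.
\end{proof}

Call a seed $(G,T)$ \emph{earlier than $h$} if $T$ has an element $<h$.

\begin{lemma}\label{lem:triangular}
Let $\theta=(G,T)$ be a seed.
\begin{enumerate}
\item Suppose that $\theta$ is not earlier than $h$.
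Then $c_h(\theta)=0$.
Moreover, $m_{F,h}(\theta)$ is $1$ if $h\in T$ and $F_h=G$, and is $0$ otherwise.
\item If $\theta\to(G',T')$, then $\theta$ is earlier than every $h\in T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), if $h\notin T$, then $h\notin T+M$ and the multiplicities vanish.
If $h\in T$, then $h\in S_\theta$ and $h-w$ is minimal in $H^\theta$.
Lemmas~\ref{lem:key} and \ref{lem:center}(1) then apply.
Part (2) follows from $T'\subset(T+M)\setminus T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Existence is Theorem~\ref{thm:degree}.
For uniqueness we use induction on $h\in H_+$, which is possible because each site has a finite past.
Suppose that we know $d_g$ for $g<h$, and $Z(\theta)$ for all seeds earlier than $h$.
By Lemma~\ref{lem:triangular}(1), relation \eqref{eq:R1} gives $d_h$.

It remains to find $Z(\theta)$ for the seeds $\theta=(G,T)$ with $h\in T$ that are not earlier than $h$.
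If $\theta$ is not a seed of $H$, use \eqref{eq:R3} and Lemma~\ref{lem:triangular}(2).
If it is a seed of $H$, write $G=F_h$ and use \eqref{eq:R2}.
There $Z(\theta)$ has coefficient $1$.
Every other seed that occurs is earlier than $h$, or has the form $(G,T')$ with $h\in T'\subsetneq T$.
All these values are already known.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We may assume $z=x_0$.
Put $d_h=0$ outside $H$, and $Z(\theta)=0$ for $\theta\in\Theta\setminus\Theta(H)$.
Then $d_h=0$ unless $h=0$ or $h\in H_+$.
We first extend the relations to the whole lattice, with finitely many exceptions.

If $h\notin H_+$, then no $h-v_i$ lies in $H_+$, and no region of a seed in $\Theta(H)$ contains $h$.
So \eqref{eq:R1} and \eqref{eq:R2} hold for all $h\notin\{0,v_1,\dots,v_N\}$.

We claim that \eqref{eq:R3} holds for every boundary seed $\theta'=(G,T)\in\Theta$ with $0\notin\supp G$.
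If $T\subsetneq T_H(G)$, this is Theorem~\ref{thm:degree}.
If $T\not\subset H_+$, both sides vanish.
If $T=T_H(G)$, then some site of $\Exc(G)$ lies outside $H_+$, so $\supp G$ misses $H_+$ by \eqref{eq:between}.
Hence $Z(\theta')=0$ by \eqref{eq:bound}.
The right-hand side is nonnegative and, by Lemma~\ref{lem:itinerary}(1), at most $Z(\theta')$.
This proves the claim.

Order $\Z^\ell$ totally, first by $\lambda$ and then lexicographically.
In each translation class of $\Theta$, choose the seed $\theta=(G,T)$ for which the first element of $T$ is $0$.
Put
\[
\cD=\sum_hd_hs^h,\qquad \cZ_\theta=\sum_uZ(\theta+u)s^u.
\]
To $\cD$ we assign the relations \eqref{eq:R1}.
To a chosen boundary seed $\theta$ we assign the relations \eqref{eq:R3} for its translates $\theta+h$.
To a chosen basic seed, with $G=F_0$, we assign the relations \eqref{eq:R2} for this $F$.
In each family, multiply by $s^h$ and sum over $h$.

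Because the seeds are finite, we obtain a square system
\[
(I+J+K(s))\,\mathbf u=\mathbf f(s),\qquad \mathbf u=(\cD,(\cZ_\theta)_\theta),
\]
in which $K$ and $\mathbf f$ have Laurent polynomial entries.
Here $K$ collects the terms $d_{h-v_i}$ and the seeds earlier than $h$.
If $\theta+u$ is earlier than $h$, then $\lambda(h-u)>0$.
So every monomial of $K$ has positive $\lambda$-degree.

By Lemma~\ref{lem:triangular}, the remaining off-diagonal terms occur in the row of a basic seed.
They come from boundary seeds $\theta+u=(F_h,T')$ with $h\in T'$.
As $h$ is the first element of $\Exc(F_h)$, we have $u=h$.
Thus $J$ is constant, with entries only in basic rows and boundary columns, and $\det(I+J)=1$.

Therefore $\Delta=\det(I+J+K)$ has the stated form.
It does not depend on $H$ or $z$.
Multiplying the system by the adjugate matrix shows that $\Delta\cD$ is a Laurent polynomial.
\end{proof}

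\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Choose one initial variable $z_j$ on each level $\lambda=j$, for $0\le j<\lambda(w)$.
Invariance under $\ker\lambda$ gives
\[
\delta_n=\sum_j\ \sum_{\lambda(h)=n}\deg_{z_j}x_h,
\]
which is a finite sum.
Substitute $s^h=y^{\lambda(h)}$ in Theorem~\ref{thm:rational}.
We find that $\sum\delta_ny^n$ is rational, with a denominator in $1+y\Z[y]$.
By Gauss's lemma, the reduced denominator also has this form, so its reciprocal roots are algebraic integers.
Since $\delta_n\ge1$, there is at least one root.
By Pringsheim's theorem, $\limsup\delta_n^{1/n}$ is one of the reciprocal roots, and it has the largest modulus.
If it equals $1$, all of them are roots of unity by Kronecker's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $V=\{0,v_1,\dots,v_N\}$.
For $\theta\in\Theta$, put $W_\theta=S_\theta-V$ and $W'_\theta=W_\theta+V-V$.
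Let $\Omega$ be the union of $V+V-V-V$ and all $W'_\theta-W'_\theta$.
It is finite by translation invariance.
The hypothesis on $\Gamma$ says that
\begin{equation}\label{eq:embedding}
a-b\in\Omega,\quad\gamma\in\Gamma,\quad a\le b+\gamma\qquad\Longrightarrow\qquad\gamma=0.
\end{equation}

Since $\Gamma\cap M=\{0\}$, the rational span of $\Gamma$ misses the rational convex hull of the nonzero generators of $M$.
By separation, some time function vanishes on $\Gamma$.
By \eqref{eq:embedding}, the quotient map is an order embedding on each $W'_\theta$ and on each translate of $V-V$.
In particular, the reduced equation is of the type \eqref{eq:main}, and $\bar H$ is a domain.
We compare the two systems of degree relations.

\emph{Seeds.}
Suppose that $F_{\bar h}=F'_{\bar h'}$.
Choose the lifts $h,h'$ so that the supports of $F_h$ and $F'_{h'}$ share a site $p$.
Both supports, as well as $h$ and $h'$, lie in $p+V-V$.
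Hence $F_h=F'_{h'}$.
It follows that the reduced singular forms are the $\Gamma$-orbits of singular forms, and that $\Exc(G)\to\Exc(\bar G)$ is an order isomorphism.
So the reduced seeds are the $\Gamma$-orbits of seeds, and the seeds of $\bar H$ are the images of the seeds of $H$.

\emph{Multiplicities.}
Let $\theta=(G,T)\in\Theta$.
The domain $H^{\bar\theta}$ is the image of $H^\theta$.
Both $T$ and $T-w$ lie in $W_\theta$.
By \eqref{eq:embedding}, a site of $W'_\theta$ therefore lies in $H^\theta$, or in $H^\theta_+$, exactly when its image lies in the corresponding reduced set.

The set $\bar R_\theta$ is a lower set.
Indeed, let $g\in H^\theta$, $b\in R_\theta$ and $g\le b+\gamma$.
Then $a\le b+\gamma$ for some $a\in T-w$, so $\gamma=0$ and $g\in R_\theta$.

The steps at $S_\theta$ involve only sites of $W_\theta$, so the steps at $\bar S_\theta$ are the same calculation with the variables renamed.
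In both calculations, the unused initial variables have residues that are algebraically independent over those of the used ones.
Thus $\supp E_\theta\subset W_\theta$.
We can cut $\bar\theta$ at $\bar R_\theta$, with the same multiplicities, the same $\rho_\theta$, and $E_{\bar\theta}=\bar E_\theta$.

\emph{Successors.}
If $\bar E_\theta=F_{\bar h}$, choose $h$ so that $F_h$ and $E_\theta$ share a site.
Then $h$ and $\supp F_h$ lie in $W'_\theta$, so $E_\theta=F_h$.
Moreover, $h\in H^\theta_+\setminus S_\theta$ if and only if $\bar h\in H^{\bar\theta}_+\setminus\bar S_\theta$.
Hence $\bar\theta$ has a successor exactly when $\theta$ does, and it is the image of the successor of $\theta$.

Finally, sum the lattice solution $d_h,Z(\theta)$ over $\Gamma$-orbits.
We have $d_h=0$ outside $h_0+M$, and this set meets each $\Gamma$-coset in finitely many sites.
Together with \eqref{eq:bound}, this shows that all the sums are finite.
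By the comparison above, they solve \eqref{eq:R1}--\eqref{eq:R3} for the reduced equation, with the initial values belonging to $x_{\bar h_0}$.
Theorem~\ref{thm:solvable} identifies them with the reduced degrees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conjecture}]
If the condition fails at $\alpha$, then $\Phi$ is identically $\alpha$ on $F=0$ for a prime form $F(B,C)$ that involves both variables.
So $F\in\cF$, and $F$ determines $\alpha$.
All these forms divide one nonzero minor \eqref{eq:minors}.
That minor has degree $2\deg_B\Phi$ in $B$ and $2\deg_C\Phi$ in $C$.
\end{proof}

\section{Examples}\label{sec:examples}

In the calculations below we use $c_h(\nu)=\nu(Q_h)+\min(0,\nu(x_h))$.

\begin{example}\label{ex:quad}
We return to \eqref{eq:potential}, now for any integer $k\ge2$.
With $F=B^1C^0-B^0C^1$, we have
\[
P=-D^1F^k+D^0(B^0C^0)^k,\qquad Q=D^0F^k.
\]
The minor is $\pm F^{2k}$, so $\cF=\{F\}$.
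Up to translation there is one seed, with $T=\{(0,0)\}$.

Let $k$ be even.
By \eqref{eq:expansion}, the seed is confined with $R_\theta=\{-1,0\}^2$, and $E_\theta$ is the relation $x_{0,1}=x_{1,0}$.
As $\Exc(E_\theta)=\{(1,1)\}\subset S_\theta$, there is no successor.
The nonzero multiplicities are $m_{F,(0,0)}=m_{F,(1,1)}=1$ and $c_{(1,1)}=2k$.
Theorem~\ref{thm:degree} therefore proves \eqref{eq:provisional} on every domain.
With $\sigma=s_1+s_2$ and $\tau=s_1s_2$, the determinant is
\[
\Delta=(1-k\sigma-\tau)(1+\tau)+2k\sigma\tau=(1-\tau)(1-k\sigma+\tau).
\]
If $z=x_{0,0}$ and $(0,0)$ is minimal in $H$, then
\begin{equation}\label{eq:even}
\sum_{t,n\ge1}d_{t,n}s_1^ts_2^n=\frac{\tau(1+\tau)}{(1-\tau)(1-k\sigma+\tau)}.
\end{equation}

Let $p,q$ be large and coprime, and consider the mapping
\[
x_j=-x_{j-p-q}+(x_{j-q}-x_{j-p})^{-k}.
\]
By Theorem~\ref{thm:reduction}, its degree series are obtained by setting $(s_1,s_2)=(y^q,y^p)$.
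Let $y_0\in(0,1)$ be the least positive root of $1-k(y^p+y^q)+y^{p+q}$.
It is the least positive zero of $\Delta(y^q,y^p)$, and it is a pole of the specialization of \eqref{eq:even}.
Hence the entropy of the mapping is $-\log y_0$.

Now let $k$ be odd, and leave the seed uncut.
We claim that, for $j\ge0$,
\begin{gather*}
x_{j-1,j}-x_{j,j-1}=(-1)^j\eps+O(\eps^{k^2}),\qquad x_{j,j}\sim(-1)^j(j+1)\eps^{-k},\\
x_{j+1,j}=-x_{j,j-1}+O(\eps^{k^2}),\qquad x_{j,j+1}=-x_{j-1,j}+O(\eps^{k^2}).
\end{gather*}
We also claim that, for $t-n\ge2$, the residue $x_{t,n}^*$ is finite and depends on $x_{t,-1}$, and symmetrically for $n-t\ge2$.
All these claims follow together by induction from \eqref{eq:potential}.
For the last one, note that $x_{t,n-1}^*$ is the only argument that depends on $x_{t,-1}$.

Thus the nonzero multiplicities are $m_{F,(j,j)}=1$ for $j\ge0$ and $c_{(j,j)}=k$ for $j\ge1$.
The seed is not finite, but Theorem~\ref{thm:degree} still applies.
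The series $\cD$ on the left of \eqref{eq:even} now satisfies $\sigma\cD=\cZ/(1-\tau)$ and $(1-k\sigma-\tau)\cD+k\tau\cZ/(1-\tau)=\tau$.
Hence
\[
\cD=\frac{\tau}{(1-\tau)(1-k\sigma)}.
\]
\end{example}

\begin{example}\label{ex:higher}
Let $U=-U$ be a nonempty finite subset of $\Z^{\ell-1}\setminus\{0\}$, and let $k\ge2$ be even.
Consider
\[
x_{t+1,n}+x_{t-1,n}=\sum_{u\in U}\frac{b_u}{(x_{t,n+u}-x_{t,n})^k},\qquad b_u\ne0,\quad b_u\ne b_{-u},
\]
on $H=\{t\ge-1\}\subset\Z\times\Z^{\ell-1}$, with $w=(2,0)$.
The dimension and the range of the interaction are arbitrary.

Call a pair $\{n,n+u\}$ an edge.
The denominator $Q$ is $x_{t-1,n}^0$ times the $k$-th powers of the coincidence forms of the edges at $n$.
The minor is, up to sign, the product of their $2k$-th powers.
So the singular forms are the coincidences $x_{t,n}=x_{t,n+u}$, with $\Exc=\{(t+1,n),(t+1,n+u)\}$.
All seeds of $H$ are basic, and we let $\Theta$ be the set of basic seeds.

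Take the edge $I=\{0,e\}$ on level $0$, and put $\eps=x_{0,e}-x_{0,0}$.
In $H^\theta$, the only computed iterates on level $1$ are $x_{1,0}\sim b_e\eps^{-k}$ and $x_{1,e}\sim b_{-e}\eps^{-k}$.
Their difference also has a pole of order $k$.
Hence
\[
x_{2,n}=-x_{0,n}+O(\eps^{k^2})\qquad(n\in I).
\]
At the other computed sites on level $2$, the residue is $-x_{0,n}$ plus a function of the initial variables on level $1$.
So $I$ is the only edge with a coincidence on level $2$.

On level $3$, for $n\notin I$, the residue is $-x_{1,n}$ plus a function of the residues on level $2$.
For $n\in I$ the poles cancel, since $(x_{2,e}-x_{2,0})^{-k}=\eps^{-k}+O(\eps^{k^2-k-1})$.
The residue is then $x_{-1,n}$ plus a function of the residues on levels $0$ and $2$.

From the residues on levels $2$ and $3$ we can thus recover, in turn, those of the initial variables on levels $1$, $0$ and $-1$.
By Lemma~\ref{lem:center}(2), the seed is confined with $R_\theta=H^\theta\cap\{t\le1\}$.
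The form $E_\theta$ is the coincidence $x_{2,0}=x_{2,e}$, and there is no successor.

The coincidence form of $I$ has orders $1,k,1$ on levels $0,1,2$, and all other edges have order $0$.
The cancellations are $k^2$ at $(2,n)$ and $2k$ at $(3,n)$ for $n\in I$, and $0$ elsewhere.

Let $z=x_{0,0}$ and $\cD=\sum_{t\ge0}\sum_nd_{t,n}s^t\xi^n$, and put $A=\sum_{u\in U}(1+\xi^u)$.
Let $e$ run through representatives of $U/\{\pm1\}$, and let $\cZ_e$ be the series of the edges $\{n,n+e\}$.
Theorem~\ref{thm:degree} gives
\begin{gather*}
(1+\xi^{-e})\cD=(1+ks+s^2)\cZ_e,\\
\cD=1+(s^2+ksA)\cD-(k^2s^2+2ks^3)\sum_e(1+\xi^e)\cZ_e.
\end{gather*}
Since $\sum_e(1+\xi^e)(1+\xi^{-e})=A$, we obtain all the degrees:
\[
\cD=\frac{1+ks+s^2}{(1-s^2)\bigl(1-k(A-1)s+s^2\bigr)}.
\]
For $z=x_{-1,0}$ the corresponding series is $s\cD$.
Setting $\xi=1$, we see that the entropy is the logarithm of the larger root of
\[
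\mu^2-k(2|U|-1)\mu+1=0.
\]
By Theorem~\ref{thm:reduction}, every spatially periodic reduction whose nonzero periods are all sufficiently long has this same entropy.
\end{example}

\begin{example}\label{ex:monomial}
The finiteness hypothesis in Theorem~\ref{thm:rational} cannot be omitted.
We use the mechanism known for monomial maps \cite{HP}.
Take $\Phi=BC/D^3$, $z=x_{0,0}$ and $H=\{t,n\ge-1\}\setminus\{(-1,-1)\}$.
The exponents of $z$ have the generating function $(1-s_1-s_2+3s_1s_2)^{-1}$, whose diagonal is $(1+2y+9y^2)^{-1/2}$.
Hence $d_{n,n}=3^n|L_n(\cos\phi)|$, where $L_n$ is the Legendre polynomial and $\cos\phi=1/3$.

Laplace's formula \cite[Theorem~8.21.2]{Szego} states that
\[
L_n(\cos\phi)=\sqrt{\frac{2}{\pi n\sin\phi}}\,\cos\Bigl(\bigl(n+\tfrac12\bigr)\phi-\tfrac\pi4\Bigr)+O(n^{-3/2}).
\]
The Fourier series of $|\cos|$ therefore gives
\[
3^{-n}d_{n,n}=n^{-1/2}\sum_{j\in\Z}\kappa_je^{2ijn\phi}+O(n^{-3/2}),
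\]
with all $\kappa_j\ne0$ and $\sum|\kappa_j|<\infty$.
The number $\phi/\pi$ is irrational, because $2\cos\phi$ is not an algebraic integer.
Put $f(y)=\sum3^{-n}d_{n,n}y^n$.
By dominated convergence, $(1-r)^{1/2}f(re^{-2ij\phi})\to\sqrt\pi\,\kappa_j$ as $r\uparrow1$.
So $f$ has infinitely many singularities and is not algebraic.
The diagonal of a rational power series in two variables is algebraic \cite{Furstenberg}.
Hence $\sum d_{t,n}s_1^ts_2^n$ is not rational.
\end{example}

\section{Conclusions and Discussion}\label{sec:conclusion}

Finitely many singularity patterns determine the exact degrees of every equation \eqref{eq:main}, on every domain.
The reason is that a hypersurface of initial data remains a hypersurface as the boundary moves, until the equation forgets its oldest argument.
At that moment the hypersurface must be a singular form, and nothing else about its history matters.
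This observation replaces the conditions imposed on $\Phi$ in \cite{Mase}.

The method has limits.
A seed that is not finite has infinitely many nonzero multiplicities.
Each is given by a finite Laurent expansion, but a closed formula needs a separate argument, as in Example~\ref{ex:quad}.
We give no procedure for deciding whether a seed is confined.
Theorem~\ref{thm:reduction} needs confinement of the boundary seeds that occur, as well as of the basic ones, and it says nothing about short periods.

Our domains are required to be stable under the vectors $w-v_i$.
This is automatic for quad equations, but it excludes some initial value problems on other stencils.
Finally, we compute individual degrees and hence their weighted sums.
The total degree is determined only up to a polynomial factor.
An exact formula for it would need one further, nonlocal pattern, in which all the initial variables tend to infinity together.

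\end{document}
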